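# The CEO Problem Is Not Solved by Berger–Tung Coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the CEO problem as Berger, Zhang, and Viswanathan posed it. Agents see a finite source through independent copies of one channel, and a decoder estimates the source under Hamming distortion. Berger–Tung coding attains the optimal error exponent at large sum rate. We show that at finite rate it is not optimal, even with an unlimited number of agents, and we determine its worst-case loss. For a source with $M$ letters and error probability $D$, the largest gap between the Berger–Tung sum rate and the optimal sum rate is $D\log M+O(\log\log M)$, for every number of agents from two to infinity. In the extremal examples the optimal rate tends to zero. A strict loss already occurs for a source with three letters. Under squared error, four letters suffice to make the ratio of the two rates unbounded. The direct part uses a common linear hash that aligns the unwanted observations of all agents. The converse for Berger–Tung coding uses a simulation argument.

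**Index Terms:** multiterminal source coding, CEO problem, Berger–Tung bound, linear codes, common components

## I. Introduction

Picture an executive whose analysts all read the same stream of reports. Many reports look identical to every analyst but lack a detail needed for action. The useful reports are of another kind, and each analyst sometimes misses them. No analyst can tell which kind he is holding. If each summarizes his reports separately, the executive pays for all the useless ones. She would prefer messages that cancel wherever the analysts agree.

This is an instance of the CEO problem of Berger, Zhang, and Viswanathan [1]. They determined the exponent at which the error probability decays when the number of agents and the sum rate grow. The tradeoff at finite rate was left open. The standard candidate is the Berger–Tung scheme [2], [3], in which agents quantize independently and then bin. Chen et al. [4] wrote out the resulting sum rate for general CEO problems.

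This scheme has a strong record. It attains the exponent of [1]. It is optimal for lossless reconstruction [5], for the quadratic Gaussian problem [6]–[8], for the binary erasure problem [9], and for every finite CEO problem under logarithmic loss [10].

In other distributed problems it is known to fail. Körner and Marton [11] used linear codes to compute a modulo-two sum, and Krithivasan and Pradhan [12] extended the method. Wagner, Kelly, and Altuğ [13] obtained gains from common components, and Shirani and Pradhan [14] from short quantizers. Those examples are built around two encoders with different roles. The problem of [1] is more rigid. Its agents are statistically identical, the decoder must recover the very variable that makes them independent, and the Berger–Tung scheme may use as many agents as it likes. To our knowledge, optimality in this setting has remained undecided.

We answer the question in the negative and find the size of the loss. A consequence of Fano's inequality limits the loss to about $D\log M$, and we construct sources and channels that reach this limit. The construction adapts the Körner–Marton idea so that the interference from all agents occupies the dimensions of a single message. A second construction, using the common-component idea of [13], gives a strict loss with three letters.

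Sec. II states the results and describes the main family of examples. Sec. III gives the linear code, and Sec. IV gives the converses. Sec. V treats the three-letter source, and Sec. VI lists what remains open.

## II. Problem Description and Main Result

Logarithms are natural, $h$ is the binary entropy function, and $d(\cdot\|\cdot)$ is the binary relative entropy.

An *instance* consists of a distribution on a finite alphabet $\mathcal X$ and a channel $W$ from $\mathcal X$ to a finite alphabet $\mathcal Y$. The source $X(1),X(2),\ldots$ is i.i.d. Agent $i\in\{1,\ldots,L\}$ observes $Y_i(t)\sim W(\cdot|X(t))$, independently over $i$ and $t$ given the source. The instance is *non-degenerate* if all source probabilities and all entries of $W$ are positive, and the rows of $W$ are distinct.

In a code of length $n$, agent $i$ sends a function $C_i\in\mathcal C_i$ of $Y_i^n$, and the CEO forms $\hat X^n$ from the messages. The sum rate and distortion are
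$$
\frac1n\sum_{i=1}^L\log|\mathcal C_i|
\qquad\text{and}\qquad
\frac1n\sum_{t=1}^n\Pr\{\hat X(t)\ne X(t)\}.
$$
Let $R_L(D)$ be the infimum of the sum rates of codes with distortion at most $D$.

A *Berger–Tung scheme* consists of a time-sharing variable $Q$ independent of $(X,Y^L)$, test channels $\prod_iP(u_i|y_i,q)$, and an estimate $\hat X$ that is a function of $Z=(Q,U^L)$. The auxiliary alphabets are finite but otherwise arbitrary. The rate of the scheme is
$$
r=I(Y^L;U^L|Q)=I(X;Z)+\sum_{i=1}^LI(Y_i;U_i|X,Q).\tag{1}
$$
Let $R^{\rm BT}_L(D)$ be the infimum of $r$ over schemes with $\Pr\{\hat X\ne X\}\le D$. The Berger–Tung theorem [2]–[4] states that $R_L(D')\le R^{\rm BT}_L(D)$ for all $D'>D$. It holds for any bounded distortion measure. Finally, put
$$
R_\infty=\inf_LR_L,\qquad R^{\rm BT}_\infty=\inf_LR^{\rm BT}_L.
$$

**Theorem 1.** *Let $0<D<1$ and $L\in\{2,3,\ldots,\infty\}$.*

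*(a) If $D\le1-1/M$, every instance with at most $M$ source letters satisfies*
$$
R^{\rm BT}_L(D)\le R_L(D)+h(D)+D\log(M-1).
$$

*(b) For every $M\ge M_0(D)$ there is a non-degenerate instance with at most $M$ source letters such that*
$$
R_L(D)\le\frac1{\log M},\qquad R^{\rm BT}_L(D)\ge D\log M-10\log\log M.
$$

In the instances of part (b), $D$ lies just below the distortion attainable at zero rate. The next result shows that the loss can also extend over a long interval of distortions, and it gives both functions to first order.

**Theorem 2.** *Let $\beta,\mu>0$ with $\beta+\mu<1$. There is a sequence of non-degenerate instances, with alphabet sizes $M\to\infty$, such that for every $D\in(\beta,\beta+\mu)$,*
$$
\frac{R_\infty(D)}{\log M}\to\beta+\mu-D,\qquad
\frac{R^{\rm BT}_\infty(D)}{\log M}\to\Big(1+\frac\beta\mu\Big)(\beta+\mu-D).
$$
*If also $L\ge2$ is finite and $D>\beta+2^{1-L}\mu$, then*
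$$
\limsup\frac{R_L(D)}{\log M}\le\frac L{L-1}(\beta+\mu-D).
$$

Thus, when $\beta/\mu$ is large, two agents beat any number of Berger–Tung agents by a large factor. Large alphabets are not needed for a strict loss.

**Theorem 3.** *For every $L\in\{3,4,\ldots,\infty\}$ there are a non-degenerate instance with $|\mathcal X|=|\mathcal Y|=3$ and a distortion $D$ such that $R_L(D)<R^{\rm BT}_L(D)$.*

**Theorem 4.** *Replace Hamming distortion by squared error. For every $\epsilon>0$ there are a non-degenerate instance with four source letters in $[-1,1]$ and a distortion $D$ such that $R_2(D)\le\epsilon$ and $R^{\rm BT}_\infty(D)\ge1/5$.*

### A. A family of sources and observation channels

Theorems 1(b), 2, and 4 use one construction. Let $q$ be a power of two, let $N\ge1$, and let $0<a\le1/2$. The observation alphabet is $\mathbb F_q\cup\{\circ,*\}$, where $*$ denotes an erasure. There are three kinds of source letters.

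| Kind | Letters | Probability of each | Ideal observation |
|---|---|---|---|
| idle | $\circ$ | $1-\beta-\mu$ | $\circ$ |
| target | $s\in\mathbb F_q$ | $\mu/q$ | $s$ with probability $a$, otherwise $*$ |
| decoy | $(s,\nu)\in\mathbb F_q\times\{1,\ldots,N\}$ | $\beta/(qN)$ | $s$ |

Write $S$ for the field element carried by a target or decoy. Decoys are of little use to the CEO because she cannot learn $\nu$. An agent who sees $s$ does not know whether it came from a target or a decoy.

To make the instance non-degenerate, each observation is replaced by noise with a small probability $\eta$. For idle and target letters the noise has the uniform law $\omega$. For the decoy $(s,\nu)$ it has a law $\omega_\nu$. We take $\omega_1,\ldots,\omega_N$ positive, distinct, and so close to $\omega$ that
$$
\omega_\nu\le2\omega,\qquad|\omega_{\nu'}-\omega_\nu|\le\delta\,\omega_\nu,\qquad
\delta=\frac1N\sqrt{\frac{a\beta}{\log q}}.\tag{2}
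$$
For all small $\eta>0$ the channel is positive and has distinct rows. The value of $\eta$ is always chosen last.

## III. Direct Coding Theorem

The code uses $K\ge2$ agents. Each reports his erasure pattern and a linear hash of his observations, and all use the same hash matrix.

Let $T_1,\ldots,T_K$ be independent Bernoulli$(a)$ variables, and let $v=(T_i+T_1)_{i=2}^K\in\mathbb F_2^{K-1}$. Define
$$
\sigma_K=\Pr\{v\ne0\}=1-a^K-(1-a)^K,\qquad
\rho_K=\max_E\frac{\Pr\{v\in E\setminus\{0\}\}}{\dim E},
$$
where $E$ ranges over the nonzero subspaces of $\mathbb F_2^{K-1}$. Clearly $\rho_K\le1$. If $a=1/2$, then $v$ is uniform. Since $(2^j-1)/j$ increases with $j$,
$$
\sigma_K=1-2^{1-K},\qquad\rho_K=\frac{\sigma_K}{K-1}\qquad(a=1/2).\tag{3}
$$

**Proposition 1.** *For every $\epsilon>0$ there is a $K$-agent code of sum rate at most*
$$
K\big[\mu\rho_K\log q+h(\mu(1-a))\big]+\epsilon
$$
*whose distortion is less than $\beta+\mu(1-\sigma_K)+\epsilon$ for all sufficiently small $\eta\ge0$.*

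The distortion of a fixed code is a polynomial in the entries of $W$. It therefore suffices to prove the proposition for $\eta=0$.

### A. Encoding

Agent $i$ sets $T_i(t)=0$ if $Y_i(t)=*$, and $T_i(t)=1$ otherwise. This sequence is i.i.d., with $\Pr\{T_i(t)=0\}=\mu(1-a)$. He sends it with vanishing error probability at rate $h(\mu(1-a))+\epsilon'$.

He also forms $z_i\in\mathbb F_q^n$, where $z_i(t)=Y_i(t)$ if $Y_i(t)\in\mathbb F_q$ and $z_i(t)=0$ otherwise. He sends $Gz_i$, where $G$ is an $m\times n$ matrix over $\mathbb F_q$ and
$$
m=\lceil n(\mu\rho_K+\epsilon')\rceil.
$$
For small $\epsilon'>0$ and large $n$, the sum rate is as claimed.

### B. Decoding

The CEO computes $v(t)=(T_i(t)+T_1(t))_{i=2}^K$ and the set $\mathcal T=\{t:v(t)\ne0\}$. Outside $\mathcal T$ all agents have the same observation. Inside $\mathcal T$ the source letter is a target and $z_i(t)=T_i(t)S(t)$.

Let $x(t)=S(t)$ on $\mathcal T$ and $x(t)=0$ elsewhere. In characteristic two,
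$$
z_i(t)+z_1(t)=v_i(t)x(t)\qquad\text{for all }t.
$$
Hence the CEO knows $G(v_ix)$ for $i=2,\ldots,K$, where the product is coordinatewise. These values determine $x$ unless some nonzero $x'$ supported on $\mathcal T$ satisfies $G(v_ix')=0$ for all $i$.

Choose $G$ uniformly at random and fix the erasure patterns. Given $x'\ne0$, let $E$ be the binary span of $\{v(t):x'(t)\ne0\}$. The $n\times(K-1)$ matrix with rows $x'(t)v(t)$ has rank $\dim E$ over $\mathbb F_q$. It is therefore annihilated by $G$ with probability $q^{-m\dim E}$.

At most $q^{n_E}$ vectors $x'$ give the same $E$, where $n_E=|\{t:v(t)\in E\setminus\{0\}\}|$. The probability of ambiguity is thus at most
$$
\sum_Eq^{\,n_E-m\dim E}.
$$
The number of subspaces does not depend on $n$. By the law of large numbers, with probability tending to one,
$$
n_E\le n(\mu\rho_K+\epsilon'/2)\dim E\qquad\text{for all }E.
$$
So the average probability of ambiguity tends to zero, and the same holds for some fixed sequence of matrices $G$.

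### C. Estimation

The CEO outputs the target $x(t)$ on $\mathcal T$ and the idle letter elsewhere. When decoding succeeds, she errs only on decoys and on targets outside $\mathcal T$. The distortion tends to $\beta+\mu(1-\sigma_K)$, which proves Proposition 1. ∎

## IV. Converse Coding Theorem

### A. A converse for all codes

We prove Theorem 1(a) by giving the CEO every source letter except the one being estimated. This genie argument is standard for the CEO problem [1], [6], [15]; see also [9].

Take a code with sum rate $R$ and distortion at most $D$. The messages are independent given $X^n$, and so are the observations of each agent. Hence
$$
\begin{aligned}
nR\ge H(C^L)&=I(X^n;C^L)+\sum_iI(Y_i^n;C_i|X^n)\\
&\ge\sum_tI(X(t);\hat X(t))+\sum_t\sum_iI(Y_i(t);C_i|X^n).
\end{aligned}\tag{4}
$$
Denote the last double sum by $nb$. The function $\varphi(D)=h(D)+D\log(M-1)$ is concave, and it increases on $[0,1-1/M]$. Fano's inequality therefore gives
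$$
R\ge H(X)-\varphi(D)+b.
$$

Let $\tau$ be uniform on $\{1,\ldots,n\}$, and set
$$
Q=\big(\tau,(X(t))_{t\ne\tau}\big),\quad X=X(\tau),\quad Y_i=Y_i(\tau),\quad U_i=C_i.
$$
Then $Q$ is independent of $(X,Y^L)$. Given $Q$, the vectors $(Y_i(t))_{t\ne\tau}$ are independent of each other and of $(X,Y^L)$. We thus have a Berger–Tung scheme, with estimate $\hat X(\tau)$ and distortion at most $D$. By (1), its rate is at most $H(X)+b\le R+\varphi(D)$. Taking infima proves Theorem 1(a). ∎

### B. A converse for Berger–Tung schemes

Now consider the family of Sec. II-A. Let $\kappa_L=1-(1-a)^L$ and $\kappa_\infty=1$. The following lemma says that a scheme cannot describe the targets without describing the decoys.

**Lemma 1.** *Every Berger–Tung scheme with at most $L$ agents satisfies*
$$
r\ge\Big(\mu+\frac\beta{\kappa_L}\Big)\,I(S;Z\mid X\text{ is a target}).
$$

*Proof.* Fix $\nu$. The rows of $W$ satisfy
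$$
W(\cdot|s)-aW(\cdot|s,\nu)=(1-\eta)(1-a)\mathbf 1_{\{*\}}+\eta(\omega-a\omega_\nu).
$$
By (2), the right side is nonnegative. It has mass $1-a$ and does not depend on $s$.

We can therefore simulate the outputs for a target from the outputs for a decoy with index $\nu$. Keep $Q$. Keep each $U_i$ independently with probability $a$. Replace each remaining $U_i$ by the output of its test channel on a fresh input, drawn from the normalized right side above.

With probability at least $1-\kappa_L$ no output is kept, and the result then says nothing about $S$. Conditioning on the set of kept outputs and using data processing gives
$$
I(S;Z\mid\text{target})\le\kappa_L\,I(S;Z\mid\text{decoy with index }\nu).
$$
The kind of $X$ and its index are functions of $X$. By (1) and the chain rule,
$$
r\ge I(X;Z)\ge\mu\,I(S;Z\mid\text{target})+\frac\beta N\sum_\nu I(S;Z\mid\text{decoy with index }\nu).
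$$
The two displays prove the lemma. ∎

**Proposition 2.** *Let $\sigma\le1$, and suppose that $\sigma'=\sigma-2/(\mu N)\ge1/q$. Then, for every $\eta$ and every $L\le\infty$,*
$$
R^{\rm BT}_L\big(\beta+\mu(1-\sigma)\big)\ge\Big(\mu+\frac\beta{\kappa_L}\Big)\,\sigma'\log\frac{q\sigma'}e.
$$

*Proof.* The right side is at most $a^{-1}\log q$, so we need only consider schemes with $r\le a^{-1}\log q$.

We first show that such a scheme rarely identifies a decoy. Put $b(x)=\sum_iI(Y_i;U_i|X=x,Q)$. By (2),
$$
|W(\cdot|s,1)-W(\cdot|s,\nu)|\le\delta\,W(\cdot|s,\nu).
$$
Apply Proposition 3 of the Appendix to each agent and each value of $Q$, and sum. This yields
$$
\mathrm{KL}\big(P_{Z|X=(s,1)}\,\|\,P_{Z|X=(s,\nu)}\big)\le2\delta^2b(s,\nu).
$$
Pinsker's inequality then gives
$$
\Pr\{\hat X=(s,\nu)\mid X=(s,\nu)\}\le\Pr\{\hat X=(s,\nu)\mid X=(s,1)\}+\delta\sqrt{b(s,\nu)}.
$$
By (1), the average of $b$ over the decoys is at most $r/\beta$. Averaging over $s$ and $\nu$, we obtain
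$$
\Pr\{\hat X=X\mid\text{decoy}\}\le\frac1N+\delta\sqrt{\frac r\beta}\le\frac2N.
$$

Let $c=\Pr\{\hat X=X\mid\text{target}\}$. The distortion is at least $\beta(1-2/N)+\mu(1-c)$, so $c\ge\sigma'$. Given a target, $S$ is uniform on $\mathbb F_q$. Fano's inequality gives
$$
I(S;Z\mid\text{target})\ge c\log q-h(c)\ge c\log\frac{qc}e.
$$
The last expression increases for $c\ge1/q$. Lemma 1 completes the proof. ∎

### C. Choice of parameters

*Proof of Theorem 1(b).* Let $\ell=\log M$ be large, and set
$$
a=\ell^{-1},\qquad\mu=\ell^{-5},\qquad N=\lceil\ell^8\rceil,\qquad K=\min\{L,\lceil\ell^2\rceil\},
$$
$$
\sigma=(1-3a)\kappa_L,\qquad\beta=D-\mu(1-\sigma).
$$
Let $q$ be the largest power of two with $1+q+qN\le M$. Then $\log q=\ell-8\log\ell+O(1)$.

We claim that $\sigma_K>\sigma$. If $K=L$, then $\sigma_K=\kappa_L-a^L\ge(1-a)\kappa_L$, because $\kappa_L\ge a$ and $L\ge2$. Otherwise $\sigma_K\ge1-a^2-e^{-\ell}>1-3a$. Proposition 1 now shows that, for small $\eta>0$,
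$$
R_L(D)\le K[\mu\ell+h(\mu)]+\ell^{-2}\le1/\ell.
$$

Next, $2/(\mu N)\le a\kappa_L$, so $\sigma'\ge(1-4a)\kappa_L\ge a/2$. Proposition 2 gives
$$
R^{\rm BT}_L(D)\ge(D-\mu)(1-4a)\log\frac{qa}{2e}\ge D\ell-10\log\ell.
$$
All of these estimates are uniform in $L$. ∎

*Proof of Theorem 2.* Take $a=1/2$, $q=2^k$, and $N=k$, with $k\to\infty$. Then $\log M\sim\log q$. For each $K\in\{2,\ldots,k\}$ we use two constructions.

- By Proposition 1 and (3), there is a code of rate at most $\frac K{K-1}\mu\sigma_K\log q+K\log2+1$.
- The Berger–Tung scheme $U_i=Y_i$, with the estimate of Sec. III-C, has rate $H(Y^K)\le(\beta+\mu)\log q+K\log3$ when $\eta=0$.

Choose $\eta>0$ so small that all these constructions have distortion at most $\beta+\mu(1-\sigma_K)+1/k$, and the Berger–Tung rates increase by at most $1$.

Always guessing the idle letter has rate zero and distortion $\beta+\mu$. Time-share with this rule. To reach distortion $D$, it suffices to use either construction for a fraction
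$$
\frac{\beta+\mu-D}{\mu\sigma_K}+o(1)
$$
of the time. Taking $K=L$ gives the bound on $R_L$. Taking $K=\lceil\sqrt k\rceil$ gives the upper bounds on $R_\infty$ and $R^{\rm BT}_\infty$.

The matching lower bound on $R^{\rm BT}_\infty$ is Proposition 2 with $\sigma=(\beta+\mu-D)/\mu$.

For $R_\infty$, consider the event $\{\hat X(t)=X(t)\ne\circ\}$. Its probability $g_t$ has time average at least $\beta+\mu-D$. Under the product of the two marginals, its probability is at most $1/q$. Data processing gives $I(X(t);\hat X(t))\ge g_t\log q-\log2$. By (4),
$$
R_\infty(D)\ge(\beta+\mu-D)\log q-\log2.\qquad∎
$$

*Proof of Theorem 4.* Take $q=2$, $N=1$, $a=1/2$, and $\beta=1-\mu$ with $\mu\le1/20$. Delete the idle source letter. Regard $S$ as a sign, and give the targets the values $\pm1$ and the decoys the values $\pm\mu$. Put $D=\mathbb EX^2-0.45\mu$.

Use the code of Sec. III with $K=2$, and output $0$ outside $\mathcal T$. Its distortion can be made arbitrarily close to $\mathbb EX^2-\mu/2$. So for small $\eta$,
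$$
R_2(D)\le\mu\log2+2h(\mu/2)+\mu,
$$
which tends to zero with $\mu$.

For a Berger–Tung scheme, let $\bar S=\mathbb E[S\mid Z,\text{target}]$. We have $2X\hat X-\hat X^2\le\mu^2$ on the decoys. Therefore
$$
\mathbb EX^2-\mathbb E(X-\hat X)^2\le\mu\,\mathbb E[\bar S^2\mid\text{target}]+\mu^2\le2\mu\,I(S;Z\mid\text{target})+\mu^2,
$$
by Pinsker's inequality. If the distortion is at most $D$, Lemma 1 gives $r\ge(0.45-\mu)/2\ge1/5$. ∎

## V. A Source with Three Letters

We now prove Theorem 3. The plan is to show that the most efficient Berger–Tung schemes cannot operate at low rate except by time-sharing. We then improve the time-sharing by letting a common component of the observations select the active blocks.

Let $X\in\{0,+1,-1\}$, with $\Pr\{X=+1\}=\Pr\{X=-1\}=\pi/2$ for a small parameter $\pi$. Start with the channel $W_0$ that outputs $X$ with probability $3/4$ and $-X$ otherwise. Every agent knows $A=|X|$. Put
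$$
\Lambda=\log\frac1\pi,\qquad\bar\lambda=\frac{32}{27}(\Lambda+4)+1,
$$
and fix $\pi$ so small that $\frac45\bar\lambda<\Lambda-2$.

For a scheme without time-sharing, define the gain $g=\pi-\Pr\{\hat X\ne X\}$. Let $\lambda$ be the infimum of $r/g$ over such schemes with at most $L$ agents and $g>0$. Conditioning on $Q$ shows that
$$
R^{\rm BT}_L(D)\ge\lambda(\pi-D).\tag{5}
$$
Three agents with $U_i=Y_i$ and majority decoding have $g=27\pi/32$ and $r\le h(\pi)+3\pi\log2\le\pi(\Lambda+4)$. Hence $\lambda\le\bar\lambda-1$.

### A. Efficient schemes have gain bounded away from zero

For a scheme without time-sharing, write
$$
c=\Pr\{\hat X=X|A=1\},\quad f=\Pr\{\hat X\ne0|A=1\},\quad f_0=\Pr\{\hat X\ne0|A=0\}.
$$
Then $c\le f$ and $g=\pi c-(1-\pi)f_0$.

**Lemma 2.** *We have $\lambda\ge1$. There is also a constant $g_0\in(0,1)$, depending only on $\pi$, such that $g>0$ and $r\le\bar\lambda g$ imply $g\ge g_0$.*

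*Proof.* Suppose $g>0$. Then $f>0$, and $w=\Pr\{\hat X\ne0\}\le2\pi f$. By data processing,
$$
I(X;U^L)\ge w\,d(\pi f/w\,\|\,\pi)\ge\pi f\Lambda-w\log2\ge\pi f(\Lambda-2).
$$
Let $b_\pm=\sum_iI(Y_i;U_i|X=\pm1)$ and $b=(b_++b_-)/2$. By (1),
$$
r\ge\pi[f(\Lambda-2)+b].\tag{6}
$$
Since $g\le\pi f$, we get $\lambda\ge\Lambda-2\ge1$.

Next let $\xi_i=\log[P(U_i|X=+1)/P(U_i|X=-1)]$, so that $|\xi_i|\le\log3$. Condition on $X=+1$. The $\xi_i$ are then independent, and $\mathbb Ee^{-\xi_i}=1$. Proposition 3 with $\delta=2$ gives
$$
\mathbb E(e^{-\xi_i}-1)^2\le8I(Y_i;U_i|X=+1).
$$
For $y\ge1/3$ we have $(\log y)^2\le9(y-1)^2$ and $0\le y-1-\log y\le\frac92(y-1)^2$. Consequently,
$$
|\mathbb E\xi_i|+\mathbb E\xi_i^2\le108\,I(Y_i;U_i|X=+1).
$$
The symmetric statement holds given $X=-1$. By Proposition 4 of the Appendix, there is an absolute constant $C\ge1$ such that
$$
\Pr\Big\{\Big|\sum_i\xi_i\Big|>\log4\ \Big|\ A=1\Big\}\le Cb^2.
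$$
Outside this event, neither sign has posterior probability above $4/5$ given $A=1$. Thus $c\le\frac45f+Cb^2$.

If $r\le\bar\lambda g$, then (6) gives
$$
f(\Lambda-2)+b\le\bar\lambda\big(\tfrac45f+Cb^2\big).
$$
By the choice of $\pi$, this forces $b<C\bar\lambda b^2$, so $b>1/(C\bar\lambda)$. Hence $g\ge\pi b/\bar\lambda\ge\pi/(C\bar\lambda^2)=:g_0$. ∎

### B. A better block scheme

Put $\gamma=g_0^2/2$. Choose $\zeta\in(0,\gamma/2)$ such that $\pi'=\pi(1+\zeta)$ is rational, and choose $\epsilon\in(0,\zeta\gamma/4)$. Take a scheme without time-sharing that has $g>0$ and $r\le(\lambda+\epsilon)g$. By Lemma 2, $g\ge g_0$.

Let $Y$ and $U$ denote its vectors of observations and outputs. Define
$$
j_\alpha=\mathbb E[\mathrm{KL}(P_{U|Y}\|P_U)\mid A=\alpha],\qquad\alpha=0,1,
$$
and the affine function
$$
J(x)=(1-x)(j_0+\lambda f_0)+x(j_1-\lambda c).
$$
Then $J(\pi)=r-\lambda g\le\epsilon$.

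Moreover, $J(0)\ge\gamma$. This is clear if $f_0\ge g_0/2$. Otherwise the event $\{\hat X\ne0\}$ has probability at least $g_0$ under $P_U$ and less than $g_0/2$ under $P_{U|A=0}$. Pinsker's inequality then gives $j_0\ge g_0^2/2$.

Since $J(\pi')=(1+\zeta)J(\pi)-\zeta J(0)$ and $d(\pi'\|\pi)\le\zeta^2$, we obtain
$$
J(\pi')+d(\pi'\|\pi)\le2\epsilon-\zeta\gamma+\zeta^2<0.\tag{7}
$$

Now group the source into blocks of length $n_0$, with $n_0\pi'$ an integer. Call a block *active* if exactly $n_0\pi'$ of its letters have $A=1$. Every agent can tell whether a block is active. The probability of this event is
$$
P=\exp\{-n_0d(\pi'\|\pi)+o(n_0)\}.
$$
On an active block, the agents and the CEO apply the chosen scheme letter by letter. On any other block, the agents output a special symbol and the CEO guesses zero. This is a Berger–Tung scheme for the source whose letters are blocks.

In an active block, each letter has $A=1$ with probability $\pi'$, and its law given $A$ is unchanged. Bound the mutual information on active blocks using the reference law $P_U^{\otimes n_0}$. The rate and gain per block then satisfy
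$$
r'\le P\log\frac eP+Pn_0[(1-\pi')j_0+\pi'j_1],\qquad
g'=Pn_0[\pi'c-(1-\pi')f_0].
$$
By (7), for large $n_0$,
$$
r'-\lambda g'\le Pn_0[J(\pi')+d(\pi'\|\pi)+o(1)]<0.
$$
Apply the Berger–Tung theorem to the blocks. It gives a number $D$ and a code with distortion less than $D$ and sum rate less than $\lambda(\pi-D)$.

### C. Making the channel positive

Let $W$ be obtained from $W_0$ by replacing the output with a uniform letter with probability $\eta$. For small $\eta>0$ the instance is non-degenerate, and the code above still has distortion less than $D$.

Any Berger–Tung scheme for $W$ becomes a scheme for $W_0$ when the extra noise is absorbed into the test channels. The distortion is unchanged, and by data processing the rate does not increase. So (5) also holds for $W$, and
$$
R_L(D)<\lambda(\pi-D)\le R^{\rm BT}_L(D).\qquad∎
$$

## VI. Discussion

Conditional independence, identical agents, and an unlimited supply of them do not make Berger–Tung coding optimal. Theorem 1(a) explains why the exponent of [1] does not reveal this: for a fixed alphabet, the loss vanishes as $D\to0$. Theorem 1(b) shows that at fixed $D$ this bound on the loss is sharp to first order.

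All the channels in our theorems are strictly positive, so the agents have no nontrivial common component. Adding a common-component variable to the single-letter scheme, as in [13], therefore does not remove the loss.

We have not found the rate-distortion function of a general instance. Any formula for it must account for both the linear codes of Sec. III and the coordinated blocks of Sec. V. The gap in Theorem 3 is small, and we have not tried to optimize it. Our constructions need at least three source letters, so they do not decide whether Berger–Tung coding is always optimal for a binary source.

## Appendix

**Proposition 3.** *Let $w,w'$ be distributions on $\mathcal Y$ with $|w'-w|\le\delta w$. Let $P,P'$ be the corresponding output laws of a channel from $Y$ to $U$. Then*
$$
\mathrm{KL}(P'\|P)\le\sum_u\frac{(P'(u)-P(u))^2}{P(u)}\le2\delta^2I(Y;U),
$$
*where the mutual information is computed with $Y\sim w$.*

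*Proof.* The first inequality is standard. On the support of $w$, put $\theta=w'/w-1$. Then $|\theta|\le\delta$ and $\sum_yw(y)\theta(y)=0$. Hence
$$
\left|\frac{P'(u)}{P(u)}-1\right|=\Big|\sum_y\big(P_{Y|U=u}(y)-w(y)\big)\theta(y)\Big|\le\delta\,\|P_{Y|U=u}-w\|_1.
$$
Square, apply Pinsker's inequality, and average over $u\sim P$. ∎

**Proposition 4.** *Let $\xi_1,\ldots,\xi_K$ be independent, with $|\xi_i|\le\log3$. Put $u_i=|\mathbb E\xi_i|+\mathbb E\xi_i^2$. Then, for an absolute constant $C_0$,*
$$
\Pr\Big\{\Big|\sum_i\xi_i\Big|>\log4\Big\}\le C_0\Big(\sum_iu_i\Big)^2.
$$

*Proof.* Fix a smooth function $F:\mathbb R\to[0,1]$ that vanishes on $[-\log3,\log3]$ and equals one outside $[-\log4,\log4]$. Let $C_0$ bound its first four derivatives.

Define operators $\mathcal P_i\phi(x)=\mathbb E\phi(x+\xi_i)$ and $\Delta_i=\mathcal P_i-\mathrm{Id}$. They commute with differentiation, and $\mathcal P_i$ does not increase the supremum norm. Taylor's formula gives
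$$
\|\Delta_i\phi\|_\infty\le u_i\max\{\|\phi'\|_\infty,\|\phi''\|_\infty\}.
$$
Telescoping twice,
$$
\mathcal P_1\cdots\mathcal P_K=\mathrm{Id}+\sum_i\Delta_i+\sum_{i<j}\Delta_i\Delta_j\mathcal P_{j+1}\cdots\mathcal P_K.
$$
Apply this identity to $F$ at $x=0$. We have $F(0)=0$, and $\Delta_iF(0)=0$ because $|\xi_i|\le\log3$. Each remaining term is at most $C_0u_iu_j$. Thus $\mathbb EF(\sum_i\xi_i)\le C_0(\sum_iu_i)^2$, which implies the claim. ∎
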